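\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\N{{\mathcal N}}
\def\R{{\mathcal R}}
\def\M{\overline{\mathcal M}}
\def\O{{\mathcal O}}
\def\Res{\operatorname{Res}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The Components of the Ordinary Locus in $p$-adic Teichm\"uller Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected components of the stack of pointed curves with a nilpotent ordinary indigenous bundle in characteristic $p\ge 11$. Outside unpointed genus $2$, they are classified by an invariant in mod $2$ homology; for unpointed curves of genus at least $3$ there are exactly two. The proof degenerates to logarithmic connections on $\P^1$ with four poles, where it rests on an irreducibility theorem for spectral curves of Heun equations.
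\end{abstract}
\maketitle

\section{Introduction}

In this paper we find the connected components of the space on which Mochizuki's $p$-adic Teichm\"uller theory takes place. An indigenous bundle on an $r$-pointed curve of genus $g$ is a logarithmic connection of rank $2$, taken up to twist, whose Kodaira--Spencer map is an isomorphism. In characteristic $p$, those with nilpotent residues and nilpotent $p$-curvature form a finite flat cover $\N_{g,r}\to\M_{g,r}$ of degree $p^{3g-3+r}$. Connections with vanishing $p$-curvature, called dormant, are the subject of \cite{O1} and \cite{O2}. At the opposite extreme is the ordinary locus $\N^{\rm ord}_{g,r}$, the open substack which is \'etale over ${\mathcal M}_{g,r}$. Its $p$-adic lifting carries a canonical Frobenius lifting, and is the analogue of Teichm\"uller space \cite{M1}.

The invariant which separates its components is the following. Let $\omega$ be the logarithmic dualizing sheaf of $(X,D)$, and put $q=(p-1)/2$. The $p$-curvature of an ordinary bundle is described by a section $H$ of $\omega^{p-1}$, which has only double zeros and has residue $1$ at the marked points. The local square roots of $H$ in $\omega^q$ form a $\mu_2$-torsor, which is trivialized along $D$ by taking residues. Its class in
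$$H^1(X,D;\mu_2)\cong H_1(\Sigma_{g,r},\F_2)$$
is the {\bf Hasse defect}. Here $\Sigma_{g,r}$ is the punctured surface, and the isomorphism is well defined up to the pure mapping class group.

\begin{thm}\label{main}
Let $k$ be algebraically closed of characteristic $p\ge 11$, and suppose $2g-2+r>0$ and $(g,r)\ne(2,0)$. Two points of $\N^{\rm ord}_{g,r}$ lie on the same connected component if and only if their Hasse defects lie in the same orbit of the pure mapping class group. Every orbit occurs unless $(g,r)$ is $(0,3)$ or $(0,4)$. The number of components is
$$\begin{cases}
2 & \text{if } g\ge3,\ r=0,\\
2^{r-1}+1 & \text{if } g\ge1,\ r\ge1,\\
2^{r-1} & \text{if } g=0,\ r\ge5,
\end{cases}$$
and it is $1$ for $(0,3)$ and $4$ for $(0,4)$. For $p\ge17$, the stack $\N^{\rm ord}_{2,0}$ has four components.
\end{thm}

Thus, outside type $(2,0)$, monodromy permutes transitively the ordinary bundles with a given defect on a general curve. The statement is false for $p=5,7$ (Remark \ref{small}), and we do not classify the components for $p\le7$, or for type $(2,0)$ when $p\le 13$. Nor do we treat the components of $\N_{g,r}$ on which the $p$-curvature generically has zeros.

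Section \ref{s-local} describes how a nilpotent bundle deforms when a node is smoothed. Section \ref{s-heun} introduces a family of plane curves attached to Heun's equation, and Section \ref{s-irred} proves that they are irreducible apart from some symmetric cases. Section \ref{s-moves} turns this into a system of moves on weighted trivalent graphs, and Section \ref{s-class} uses the moves to bring every component to a normal form.

The foundational results we use are Mochizuki's \cite{M1}, \cite{M2}. He also showed that the dormant locus is connected for $r=0$; see \cite[Thm.\ 3.3]{W}. For unpointed curves the Hasse defect is due to Hoshi \cite{H1}, who describes the ordinary bundles in characteristic $3$ by Cartier operators and counts them in \cite{H2}. Bouw and Wewers \cite{BW} study nilpotent bundles on $\P^1$ through polynomial solutions of differential equations. The analogue of Theorem \ref{irred}(iii) over $\mathbb C$ is the irreducibility of the Lam\'e curves, proved by Eremenko, Gabrielov, Mondello and Panov \cite{EGMP}. The plan of reducing an irreducibility statement to four points and then to combinatorics follows Liu and Osserman \cite{LO}. To our knowledge, the components of the ordinary locus had not previously been determined in any characteristic $p\ge5$ for general $(g,r)$.

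\section{Local Calculations at a Node}\label{s-local}

We first recall the description of indigenous bundles by differential equations, and then determine their deformations near a node. Until Section \ref{s-moves} we assume only $p\ge5$.

\begin{notn}
A prime denotes $d/dz$ at an unmarked point, and $z\,d/dz$ at a marked point or node. An indigenous bundle (torally indigenous, in \cite{M2}) is locally an equation $y''=Uy$ on $\omega^{-1/2}$. At a marked point or node we write $U(0)=c^2/4$, and call $\pm c$ the {\bf exponent}. Exponents at marked points will be fixed elements of $\F_p$; for $\N_{g,r}$ they are $0$. A bundle on a nodal curve is a bundle on the normalization whose exponents match at the nodes. The bundles on $X$ form an affine space under $H^0(\omega^2(-D))$.
\end{notn}

For a vector field $v$, put
$$Lv=v'''-4Uv'-2U'v,\qquad \Delta(v)=v'^2-2vv''+4Uv^2.$$
Horizontal sections of the adjoint bundle correspond to solutions of $Lv=0$, and $\Delta$ is a multiple of their determinant. We have $\Delta(v)'=-2vLv$ and $\Delta(y^2)=4y^3(Uy-y'')$. Comparing leading terms gives:
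\begin{equation}\label{orders}
\text{if }\Delta(v)=0,\text{ then }\operatorname{ord}v\equiv
\begin{cases}0\text{ or }2&\text{at an unmarked point,}\\ \pm c&\text{at a marked point}\end{cases}\pmod p.
\end{equation}
At marked points, orders are those of sections of powers of $\omega$.

The $p$-curvature is horizontal. It is therefore given by a section $H$ of $\omega^{p-1}$, which we view locally as a vector field with $LH=0$. Its determinant is a multiple of $V=\Delta(H)$, a quadratic differential on the Frobenius twist of $X$. The bundle is dormant if $H=0$ and nilpotent if $V=0$. At a marked point or node we have $H=1-U^q$ and $V=4U(1-U^q)^2$. The variation of the $p$-curvature of $\nabla=z\,d/dz+A$ is $(\operatorname{ad}\nabla)^{p-1}\delta A-\delta A$. Pairing this with the $p$-curvature gives
\begin{equation}\label{dV}
\delta V=4\,[H\,\delta U],
\end{equation}
where the bracket retains the powers of $z$ with exponent divisible by $p$.

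\begin{thm}[Mochizuki]\label{moch}\leavevmode
\begin{itemize}
\item[(a)] $\N_{g,r}$ is finite and flat over $\M_{g,r}$. For an ordinary bundle, $H$ is non-zero and has only double zeros.
\item[(b)] For any exponents, the dormant locus is smooth over $k$, finite and flat over $\M_{g,r}$, and \'etale over totally degenerate curves.
\item[(c)] Let $0\le b_1,b_2,b_3<p$ have even sum. The unique bundle on the three-pointed line with these exponents is nilpotent. It is dormant if and only if $b_1+b_2+b_3>p$ and $b_i+b_j-b_l<p$ for all orderings $i,j,l$.
\end{itemize}
\end{thm}

For (a) see \cite[Ch.\ II, \S\S2--3]{M1}, and also \cite{BW}. Parts (b) and (c) are \cite[Thms.\ II.2.8, IV.2.3]{M2}; see also \cite{O1}, \cite{O2}.

\begin{lem}\label{three}
In (c), suppose $b_1+b_2+b_3<p$. Then $H$ has orders $b_1,b_2,b_3$ at the marked points, and its other zeros are double. If $b_1=b_2=0$, the residues of $\sqrt H$ at the first two points have ratio $(-1)^{b_3/2}$.
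\end{lem}

\begin{proof}
Since $\deg\omega^{p-1}=p-1$, by \eqref{orders} the unmarked zeros are double. The three orders are therefore congruent to $\pm b_i$, with even sum less than $p$. Replacing two of the $b_i$ by $p-b_i$ makes the sum exceed $p$, so the orders are the $b_i$. For the last assertion, place the points at $1,-1,0$. The involution $z\mapsto-z$ fixes $H$, and multiplies $\sqrt H$ by $(-1)^{b_3/2}$, as one sees at $0$.
\end{proof}

On a totally degenerate curve, the equations $V=0$ read $U(1-U^q)^2=0$ at each node. A nilpotent bundle with $\kappa$ non-zero exponents at nodes thus has multiplicity $2^\kappa$ in its fiber.

\begin{lem}\label{persist}
If a bundle on a totally degenerate curve is dormant, then every nilpotent bundle specializing to it is dormant.
\end{lem}

\begin{proof}
All its exponents are non-zero, so it has multiplicity $2^{3g-3+r}$. By Theorem \ref{moch}(b), a dormant bundle on the generic curve specializes to it. Since $V$ is quadratic in $H$, that bundle already has multiplicity at least $2^{3g-3+r}$.
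\end{proof}

\begin{prop}\label{node}
Let $X_0$ be a curve with one node over an algebraically closed field $K$, and $X/K[[t]]$ a smoothing with local equation $zw=t$. Let $P_0$ be a nilpotent bundle on $X_0$ which is a reduced point of the scheme of nilpotent bundles on the normalization with its exponents. Suppose that $H$ has order less than $p$ everywhere, and has the same even order $c$ on both branches of the node.

Then $P_0$ has one nilpotent deformation to $X$ if $c=0$, and two if $c>0$. They are reduced points of the generic fiber. For each, $H$ keeps its orders at the marked points, has double zeros elsewhere, and is a square near the node. If $c>0$, the two deformations meet with multiplicity $c/2$, and the square root of the ratio of their sections $H$ reduces to $1$ on one branch of the node and to $-1$ on the other.
\end{prop}

\begin{proof}
Let $x$ and $V_0$ be the constant Laurent coefficients of $U$ and $V$ at the node. Complete $V_0$ to a system of linear coordinates of $V$. By the reducedness hypothesis, the other coordinates cut out a formally smooth curve over $K[[t]]$ with parameter $x$. On this curve $V_0$ is a unit times a polynomial in $x$, of degree $1$ if $c=0$ and degree $2$ otherwise.

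Take a root, over a finite extension of $K[[t]]$. By \eqref{orders}, the unmarked zeros of $H$ which specialize away from the node are double, and then parity shows that the orders at marked points are unchanged. Exactly $2c<2p$ zeros specialize to the node. At most one of them has order at least $p$, so by parity all are double. Hence $H=h^2$ near the node, with $h''=Uh$. This settles the case $c=0$.

Let $c>0$, and write $h=\sum_{j\ge0}h_jz^j+\sum_{j>0}h_{-j}w^j$. The coefficients $h_{\pm c/2}$ are units. Substitute $z=t^{1/2}\zeta$ and $w=t^{1/2}\zeta^{-1}$, and write $o(1)$ for terms whose coefficients are non-units. Then $U=c^2/4+o(1)$. The terms of $h$ of least valuation have exponents $|j|\le c/2$, and the equation forces $j\equiv\pm c/2 \pmod p$. As $c<p$, we get
\begin{equation}\label{neck}
h=t^{c/4}\bigl(h_{c/2}\zeta^{c/2}+h_{-c/2}\zeta^{-c/2}+o(1)\bigr).
\end{equation}
Differentiating along our curve gives $\delta U=1+o(1)$, so \eqref{dV} yields
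$$dV_0/dx=8t^{c/2}\bigl(h_{c/2}h_{-c/2}+o(1)\bigr).$$
At the two roots $x,x'$, this derivative is also $\pm(x-x')$ times units with the same residue. Hence $x-x'$ has order $c/2$, the roots are defined over $K[[t]]$, and $h_{c/2}h_{-c/2}$ has opposite residues at the two roots. The last fact is the assertion about signs.
\end{proof}

\begin{cor}\label{cusp}
Let $P_0\in\N_{g,r}$ lie over a totally degenerate curve $X_0$. Represent its exponents by even integers in $[0,p-1]$, and suppose their sum on each component is less than $p$. Let $\kappa$ of them be non-zero. Then on a suitable smooth curve specializing to $X_0$, exactly $2^\kappa$ nilpotent bundles specialize to $P_0$. They are ordinary, and their defects lie in $H^1(X_0,D;\mu_2)$.

Suppose further that normalizing the $\kappa$ nodes leaves either a connected curve, or one with a point of $D$ on each connected component. Then the $2^\kappa$ defects are distinct.
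\end{cor}

\begin{proof}
Normalize $X_0$. Then glue and smooth its nodes one at a time, over successive extensions of the base field, beginning with those of exponent $0$. Lemma \ref{three} and Proposition \ref{node} give $2^\kappa$ reduced points, which exhaust the multiplicity of $P_0$. At each step the torsor of square roots of $H$ extends across the node, so the defects come from $X_0$.

For distinctness, we induct on the steps. Suppose two bundles at some step have the same class relative to $D$. Then the ratio of their sections $H$ has a square root $f$ equal to $1$ along $D$. The same holds for their specializations, which therefore coincide. So $f$ reduces to $\pm1$ on each component of the special fiber, and by our hypothesis the sign is the same on the two branches of the node. By Proposition \ref{node} the two bundles are equal.
\end{proof}

\section{Heun Curves}\label{s-heun}

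We now work on $\P^1$ with marked points $z_0=0$, $z_1=t$, $z_2=1$, $z_3=\infty$. The indigenous bundles with given exponents are the Heun equations
$$\frac{d^2y}{dz^2}+\Bigl(\frac\gamma z+\frac\delta{z-1}+\frac\epsilon{z-t}\Bigr)\frac{dy}{dz}+\frac{\alpha\beta z-x}{z(z-1)(z-t)}\,y=0,$$
with $\alpha+\beta+1=\gamma+\delta+\epsilon$. Over $\M_{0,4}$ they form the projective plane with affine coordinates $(x,t)$, less the common point of the lines $t=\text{const}$. Let $\Lambda_i$ be the boundary line on which $z_0$ and $z_i$ lie on the same component. On $\Lambda_1,\Lambda_2,\Lambda_3$, that is, at $t=0,\infty,1$, the exponent $c$ at the node satisfies respectively
\begin{equation}\label{bdry}
\begin{gathered}
c^2=(\gamma+\epsilon-1)^2-4x,\qquad c^2=(\gamma+\delta-1)^2-4x/t,\\
c^2=(\delta+\epsilon-1)^2-4(\alpha\beta-x).
\end{gathered}
\end{equation}
In particular, the sum of the three values of $c^2$ on a line $x=A+Bt$ does not depend on the line.

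A power series solution $\sum y_jz^j$ satisfies
\begin{multline*}
t(j+1)(j+\gamma)y_{j+1}-\bigl(x+j(j-1+\gamma+\epsilon)+tj(j-1+\gamma+\delta)\bigr)y_j\\
+(j-1+\alpha)(j-1+\beta)y_{j-1}=0.
\end{multline*}
Let $\Phi_n(x,t)$ be the determinant of the first $n$ equations in $y_0,\dots,y_{n-1}$. It has total degree $n$ and is monic in $x$ up to sign. It depends only on the diagonal entries and the products $tj(j-1+\gamma)(j-1+\alpha)(j-1+\beta)$. We thus have the classical symmetry: $\Phi_n$ is unchanged if $\alpha$ and $\gamma$ are exchanged while $\gamma+\delta$ and $\gamma+\epsilon$ are kept fixed.

\begin{sit}\label{sit}
We are given integers $n\ge1$ and $\theta_1,\theta_2,\theta_3\ge0$, with $\theta_i\equiv n-1\pmod2$ and $n+\theta_1+\theta_2+\theta_3\le p$. We take $\gamma=1-n$ and exponent $\theta_i$ at $z_i$, and write $Q=Q(n;\theta_1,\theta_2,\theta_3)$ for the plane curve $\Phi_n=0$.
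\end{sit}

Here $\Phi_n$ is the obstruction to finding a solution with $y_0=1$ modulo $z^{n+1}$. This condition is intrinsic, so permuting $z_1,z_2,z_3$ merely permutes the $\theta_i$. Setting $t=0$ and using this symmetry, we find that $Q$ meets $\Lambda_i$ at
\begin{equation}\label{values}
c=\theta_i-(n-1),\ \theta_i-(n-3),\ \dots,\ \theta_i+(n-1).
\end{equation}
These are even integers with $|c|<p$, so two of them give the same point only if they are opposite. We call such a point {\bf paired}; this happens when $0<|c|\le n-1-\theta_i$.

\begin{lem}\label{smooth}
$Q$ is smooth away from its paired points.
\end{lem}

\begin{proof}
Unpaired boundary points are simple intersections with $\Lambda_i$. For the interior, we may assume $n\ge2$. Change coordinates so that the point of exponent $n$ is $z=t$ and the others are $0,1,\infty$. Put $w=z-t$, and write the equation as $y''=Uy$ with primes denoting $d/dz$.

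Let $y=w^{(1-n)/2}(1+\dots+y_{n-1}w^{n-1})$ be the truncated solution, and $Y=y^2$. The obstruction $\Phi$ is defined by
$$y''-Uy=\Phi w^{(n-3)/2}+O(w^{(n-1)/2}).$$
Vary this at fixed $w$, multiply by $y$, and take residues. The result is $\delta\Phi=-\Res_t(Y\delta U)$.

Suppose $\Phi$ and both its partial derivatives vanish. From $\Phi=0$ we get $LY=O(w^{-1})$ and $\Delta(Y)=O(w^{1-n})$. Let $v$ be $z(z-1)$ times the polar part of $Y/(z(z-1))$ at $t$. This is a vector field vanishing at $0,1,\infty$, and $\partial_x\Phi=0$ says that $v-Y=O(w)$. Hence $Lv$ is a quadratic differential with at most simple poles, all at the four marked points.

The derivative of $U$ in $t$ at fixed $w$ is $\partial_tU+U'$, which has at most a simple pole at $t$. The form $v\,\partial_tU\,dz$ is regular away from $t$, and $Lv=(v''-4Uv)'+2U'v$. Therefore
$$0=\partial_t\Phi=-\Res_t(vU')=-\tfrac12\Res_t(Lv),$$
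and so $Lv=0$. Thus $\Delta(v)$ has derivative zero. It is regular away from $t$. At $t$ it is $O(w^{1-n})$, because the terms in $w^{-n}$ of $\Delta(v)-\Delta(Y)$ cancel. Since $n\le p$, it is constant.

As a section of $\omega^{-1}$, $v$ has a pole of order $n$ at $t$, and so has $n-2$ zeros. Put $T=\sum\theta_i$; then $n-2+T$ is odd and less than $p$. If $\Delta(v)=0$, then by \eqref{orders} $v$ has orders $\theta_i$ at the other marked points and double zeros elsewhere, contradicting parity. If $\Delta(v)\ne0$, the zeros of $v$ are simple and unmarked. The form $\sqrt{\Delta(v)}\,dz/v$ has residues $\pm1$ at these zeros, residues $\pm\theta_i$ at $0,1,\infty$, and no other poles. The residues sum to an odd integer of absolute value less than $p$, contradicting the residue theorem.
\end{proof}

\begin{lem}\label{paired}
At a paired point, $Q$ has two smooth branches, meeting with multiplicity $|c|/2$. They consist of nilpotent bundles for which $H$ generically has orders $p-n,\theta_1,\theta_2,\theta_3$ at the marked points and double zeros elsewhere.
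\end{lem}

\begin{proof}
The exponents on the two components are $(p-n,\theta_i,|c|)$ and $(\theta_j,\theta_l,|c|)$. Both sums are even and less than $p$. Lemma \ref{three} and Proposition \ref{node} give two branches of nilpotent bundles as described. On each, $\sqrt{z^{-p}H}$ is a formal solution at $z_0$ with leading term $z^{-n/2}$, so the obstruction vanishes. Since $Q$ meets $\Lambda_i$ with multiplicity $2$ here, it has no other branches.
\end{proof}

If $Q$ is reducible, every component contains a paired point. The description of $H$ then holds generically on all of $Q$.

\section{Irreducibility of the Heun Curves}\label{s-irred}

This section contains the main geometric step. We remain in Situation \ref{sit}.

\begin{thm}\label{irred}
Order the $\theta_i$ so that $\theta_1\ge\theta_2\ge\theta_3$.
\begin{itemize}
\item[(i)] If $\theta_2>0$, then $Q$ is irreducible.
\item[(ii)] If $\theta_1>\theta_2=0$, each component of $Q$ meets $\Lambda_1$ in all the values \eqref{values} of one class mod $4$. It meets $\Lambda_2$ and $\Lambda_3$ in all the non-zero values.
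\item[(iii)] If $\theta_1=0$, the values on $\Lambda_i$ of any component lie in one class mod $4$, and include all the non-zero values in that class.
\end{itemize}
\end{thm}

\begin{proof}[Proof of (ii) and (iii)]
Here $n$ is odd, and we may assume $n\ge3$. When $\theta_i=\theta_j=0$, let $\sigma_{ij}=\pm1$ be the ratio of the residues of $\sqrt H$ at $z_i$ and $z_j$. It is constant on each component of $Q$. By Proposition \ref{node}, $\sigma_{23}$ takes opposite values on the two branches at a paired point of $\Lambda_2$ or $\Lambda_3$. By Lemma \ref{three}, it equals $(-1)^{c/2}$ on $\Lambda_1$.

In case (iii), the union of the components with given $\sigma_{12}$ and $\sigma_{23}$ is therefore a smooth plane curve, hence irreducible. It contains one branch at each paired point of $\Lambda_1$ with $(-1)^{c/2}=\sigma_{23}$. The other lines are symmetric.

In case (ii), it suffices to show that the union of the components with given $\sigma_{23}$ is irreducible. Let $e$ be its degree. It is singular only on $\Lambda_1$, where its values run from $\theta_1-2(e-1)$ to $\theta_1+2(e-1)$ in steps of $4$. If it split into curves of degrees $d\le e-d$, their intersection number would be at most
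$$\sum_{j=0}^{d-1}\max(0,\,e-1-\theta_1/2-2j)<\sum_{j=0}^{d-1}(e-1-2j)=d(e-d).$$
This contradicts B\'ezout's theorem.
\end{proof}

\begin{proof}[Proof of (i)]
Suppose $Q=Q'\cup Q''$, with degrees $d\le d'$. We derive four numerical constraints and show that they are incompatible.

\smallskip
{\it Step 1: B\'ezout's theorem.} Let $I_i$ be the part of $Q'\cdot Q''$ supported on $\Lambda_i$, so that $dd'=I_1+I_2+I_3$. Put $E_i=dd'-2I_i$ and $\rho=d'-d+1$. At most $d$ points of $\Lambda_i$ contribute, so
$$2I_i\le\sum_{j=0}^{d-1}\max(0,\,n-1-\theta_i-2j),\qquad\text{while}\qquad dd'=\sum_{j=0}^{d-1}(n-1-2j).$$
Hence
\begin{equation}\label{B}
E_1+E_2+E_3=dd',\qquad E_i\ge d\min(\theta_i,\rho).
\end{equation}
If $\theta_2\ge n-1$, then $I_1=I_2=0$ and $E_3<0$, which is impossible. So $\theta_2<n-1$. Let $J_i$ be the sum of $|c|/2$ over all paired points of $\Lambda_i$. Then $I_i\le J_i$, and $8J_i=(n-\theta_i)^2-1$ whenever $\theta_i<n$.

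\smallskip
{\it Step 2: leading coefficients.} For $i=1,2,3$, let $\lambda_i$ be the coefficient of order $\theta_i$ of $H$ at $z_i$. The cotangent line at $z_i$ has degree $1$ on $\M_{0,4}$, so $\lambda_i$ is a section of $\O(\theta_i)$ on $Q$. We locate its zeros.

No bundle with our exponents is dormant. Otherwise, by Theorem \ref{moch}(b), there would be one over $\Lambda_1$. Representing its exponent at the node by an even $c\in[0,p-1]$, part (c) would give $c+\theta_2+\theta_3>p$ and $c<n+\theta_1$, contrary to Situation \ref{sit}.

Next, under specialization no unmarked zero of $H$ tends to $z_i$. Indeed, rescale $H$ so that its limit on the component containing $z_i$ is non-zero. The order of the limit at $z_i$ is congruent to $\pm\theta_i$ mod $p$ and to $\theta_i$ mod $2$. It is also at most $2p-2-(p-n)<2p-\theta_i$, so it equals $\theta_i$.

Thus $\lambda_i$ vanishes exactly where the component containing $z_i$ is dormant, and to the same order as $H$ vanishes along that component. By Theorem \ref{moch}(c), these are the points of $Q\cap\Lambda_i$ with $|c|>n-1-\theta_i$. At such a point $Q$ is smooth with parameter $t$, where $zw=t$ is the equation of the node. On the other component, with coordinate $z$, the section $H$ has order $|c|$. So it has a Laurent term $z^{|c|}=t^{|c|}w^{-|c|}$ with unit coefficient, and $\lambda_i$ vanishes to order at most $|c|$. As $\lambda_i$ has $d\theta_i$ zeros on $Q'$, we obtain
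\begin{equation}\label{U}
\sum_{Q'\cap\Lambda_i}|c|\ \ge\ 2I_i+d\theta_i,
\end{equation}
where the $d$ points are counted with multiplicity.

\smallskip
{\it Step 3: the Hodge index theorem.} For $i=2,3$ we have $\theta_i<p/2$. The equation $LH=0$ shows that $H$ vanishes to order at least $\theta_i$ at $z_i$ for every bundle in the plane. So $\lambda_i$ is a form of degree $\theta_i$ on $\P^2$. On $\Lambda_i$ it vanishes at the $\theta_i$ points found in Step 2, and not at $c=0$, so these zeros are simple. Therefore the double cover $\mu^2=\lambda_2\lambda_3$ of $\P^2$ is irreducible, and is smooth above $Q$.

Temporarily place $z_2,z_3,z_1,z_0$ at $0,\infty,1,t$. On each component of $Q$, we have generically
$$H=A\,z^{\theta_2}(z-1)^{\theta_1+1-p}(z-t)^{1-n}f(z)^2\,(dz/z)^{p-1},$$
with $f$ a monic polynomial. For finite $t$, the cotangent lines at $z_2$ and $z_3$ are trivialized by $z/t$ and $1/z$. So $\lambda_2\lambda_3=\pm t^{\theta_2+1-n}A^2f(0)^2$. The exponent of $t$ is even, and we obtain a square root $\mu$ of $\lambda_2\lambda_3$ on the normalization of $Q$. By Proposition \ref{node}, $\mu$ has equal values on the two branches at a paired point of $\Lambda_1$, and opposite values at a paired point of $\Lambda_2$ or $\Lambda_3$.

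Lift $Q'$ to the double cover by $\mu$, and $Q''$ by $-\mu$. Call the resulting curve $Z$, and its conjugate $\bar Z$. On a resolution of the cover, $(Z+\bar Z)^2=2n^2$, while $Z-\bar Z$ is orthogonal to the pullback of a line. The Hodge index theorem gives $Z\cdot\bar Z\ge n^2/2$.

The zeros of $\lambda_2\lambda_3$ on $Q$ contribute $n(\theta_2+\theta_3)/2$ to $Z\cdot\bar Z$. A paired point contributes $|c|$ if its branches are lifted to different sheets, and $0$ otherwise. Hence
$$Z\cdot\bar Z=\tfrac12n(\theta_2+\theta_3)+2(J_2-I_2+J_3-I_3+I_1).$$
Substituting the values of $J_2$ and $J_3$, and using $E_1=I_2+I_3-I_1$, we find
\begin{equation}\label{H}
8E_1\le\theta_2^2+\theta_3^2-2.
\end{equation}

\smallskip
{\it Step 4: a trace identity.} We claim that, as an equality of integers,
\begin{equation}\label{T}
\sum_{i=1}^3\ \sum_{Q'\cap\Lambda_i}c^2=d\Bigl(n^2-1+\sum_i\theta_i^2\Bigr).
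\end{equation}
The polynomial $\Phi_n$ is defined over $\Z[1/2]$. By Lemmas \ref{smooth} and \ref{paired}, its reduction at every prime $p'\ge p$ is a reduced curve with total $\delta$-invariant $\sum J_i$. The same is therefore true in characteristic $0$.

Normalize the curve $\Phi_n=0$ over a sufficiently large finite extension of the Witt vectors of $k$. The special fiber is generically reduced and has no embedded points, so it is a partial normalization of $Q$. Its Euler characteristic is $\chi(\O_Q)+\sum J_i$, so it is the full normalization. The family is thus smooth and proper, and $Q'$ lifts to a factor of $\Phi_n$ in characteristic $0$. This factor has the same boundary values $|c|$ as $Q'$, because the distinct squares in \eqref{values} remain distinct mod $p$.

The mean of the roots $x$ of any factor of $\Phi_n$ is a linear function of $t$. By \eqref{bdry}, the sum over $i$ of the mean of $c^2$ on $\Lambda_i$ is therefore the same for every factor. For $\Phi_n$ itself, the mean on $\Lambda_i$ is $\theta_i^2+(n^2-1)/3$. This proves \eqref{T}.

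\smallskip
{\it Step 5: conclusion.} By \eqref{U} and Cauchy--Schwarz, the inner sum in \eqref{T} is at least $4I_i^2/d+d\theta_i^2$. Hence
$$\tfrac43(dd')^2\le4\sum I_i^2<d^2n^2,$$
and so $d'<\frac{\sqrt3}2n<\frac89n$.

Suppose first that $\theta_2\le\rho$. Then $E_1,E_2\ge d\theta_2$. Now \eqref{B} gives $d'\ge2\theta_2$, and \eqref{H} gives $\theta_2>4d$. So $d'>8d$, contradicting $d'<\frac89n$.

Suppose instead that $\theta_2>\rho$. Then $4dd'>n^2-\theta_2^2$, and $8I_1$ and $8I_2$ are at most $(n-\theta_2)^2$. From $E_3\ge0$ we get $4dd'\le2(n-\theta_2)^2$, whence $\theta_2<n/3$. From \eqref{H} we get $4dd'\le(n-\theta_2)^2+\theta_2^2$, whence $\theta_2>2n/3$. This contradiction completes the proof.
\end{proof}

\section{Moves on Weighted Graphs}\label{s-moves}

From now on $p\ge11$, so that $q\ge5$. We follow a component of $\N_{g,r}$ along the boundary of $\M_{g,r}$, and record the totally degenerate curves through which it passes.

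Let $\R$ be the stack of pairs $(X,\ell)$, with $(X,D)$ stable and $\ell\in H^1(X,D;\mu_2)$. It is \'etale over $\M_{g,r}$. By tame specialization, as in \cite[\S5]{DM}, its connected components correspond to the orbits of the pure mapping class group on $H_1(\Sigma_{g,r},\F_2)$.

The span of the peripheral classes, which has dimension $\max(0,r-1)$, is fixed pointwise. When $g\ge1$ the remaining classes are represented by non-separating simple closed curves, and form one orbit. In particular, every component of $\R$ contains a point over any given totally degenerate curve.

\begin{defn}
An irreducible component $C$ of $\N_{g,r}$ is {\bf even} if its general section $H$ is non-zero, with all zeros of even order. The defect is then defined generically on $C$, and we let $\bar C$ be the closure of its graph in $\N_{g,r}\times_{\M_{g,r}}\R$. A {\bf state} is a point of $\bar C$ over a totally degenerate curve.
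\end{defn}

Every component of the ordinary locus is dense in an even component. Fix an even $C$. At every point of $\bar C$, the section $H$ is the square of a section of $\omega^q$ twisted by $\ell$, compatibly with the trivializations along $D$. This follows by specializing along a discrete valuation ring, since the total space of the curve is normal.

We describe a state by its dual graph. The {\bf weight} of an edge is half the even representative in $[0,p-1]$ of its exponent; marked points are legs of weight $0$. Consider a vertex with weights $x,y,y'$. If it is not dormant, $H$ has even orders at its three points, so these orders are $2x,2y,2y'$. Together with Theorem \ref{moch}(c), this leaves two possibilities:
\begin{itemize}
\item $x+y+y'\le q$, in which case we call the vertex {\bf active};
\item $x+y+y'>q$ and $x+y-y'\le q$ for all orderings, in which case the vertex is dormant.
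\end{itemize}
A vertex with a weight equal to $0$ is always active. A vertex with a loop is a {\bf handle}, and its third edge is its {\bf stem}.

Since $\bar C$ is irreducible, finite and dominant over a component of the smooth stack $\R$, the map $\bar C\to\R$ is universally open. So if $B$ is irreducible and maps to $\R$, every point of $\bar C\times_\R B$ lies on an irreducible component which surjects onto $B$. The exponents at nodes which persist over $B$ lie in $\F_p$, and are constant on this component.

Apply this to a subtree $Y$ of the graph, regarding all other edges at its vertices as legs. We take $B=\M_{0,m}$, over which $H^1(X,D;\mu_2)$ is constant. We conclude that $Y$ may be {\bf regrouped} into any other trivalent tree on the same legs, without changing $\ell$ or the weights outside $Y$. By Lemma \ref{persist}, the new tree has an active vertex if and only if the old one does.

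\begin{prop}\label{moves}
The following changes of a single weight take states to states, and preserve $\ell$.

Let $e$ join two distinct vertices, whose other weights are $(x,y)$ and $(x',y')$. Let $m\ge m'$ be the sums $x+y$ and $x'+y'$, in decreasing order.
\begin{itemize}
\item[(D)] If both vertices are dormant, $e$ may be given any weight for which both are dormant.
\end{itemize}
Otherwise, let $I$ be the set of integers from $\max(0,m-q)$ to $q-\max(m',|x-y|,|x'-y'|)$. Then $e$ may be given:
\begin{itemize}
\item[(M1)] any non-zero weight in $I$ of the same parity as its present weight;
\item[(M2)] any non-zero weight in $I$, unless $x=y=0$, or $x'=y'=0$, or both $x=y$ and $x'=y'$;
\item[(M3)] weight $0$, if $m\le q$ and one of the following holds: at most one of $x,y,x',y'$ is zero and they are not equal in pairs; or $x=y\ne x'=y'$ and the weight of $e$ is even.
\end{itemize}
Finally:
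\begin{itemize}
\item[(L)] The loop of a dormant handle may be given any weight for which the handle is dormant. The loop of an active handle may be given any non-zero weight for which the handle is active.
\end{itemize}
\end{prop}

\begin{proof}
Smoothing $e$ gives an irreducible curve $\Gamma$ of nilpotent bundles over $\M_{0,4}$, with exponents $(b_1,b_2,b_3,b_4)=(2x,2y,2x',2y')$. All of its points come from $\bar C$. In case (D), Lemma \ref{persist} shows that $\Gamma$ is dormant. The dormant locus is a smooth projective plane curve by Theorem \ref{moch}(b), so $\Gamma$ is all of it.

Otherwise, the general $H$ on $\Gamma$ is non-zero with even zeros. By \eqref{orders}, its order at the $i$th point is $b_i$ or $2p-b_i$. Suppose the latter occurs, say for $i=4$. Then the fourth point lies on a dormant vertex, and the other vertex is active, with order $c$ at the node. Exactly $p-1+c$ zeros specialize to the dormant component, so $2p-b_4+b_3\le p-1+c$. This contradicts $b_4+c-b_3<p$. So the orders are the $b_i$.

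We now identify $\Gamma$ with a component of a Heun curve. If one $b_i$ exceeds the sum of the others, take that point as $z_0$. As in Lemma \ref{paired}, $\Gamma$ lies on $Q(n;\theta_1,\theta_2,\theta_3)$, where $n=p-b_i$ and the $\theta_j$ are the other three orders.

If none does, put $B=\frac12\sum b_i$ and $n=p-B$. Place the points at $0,t,1,\infty$ in order. Removing the marked zeros from $\sqrt H$ leaves a polynomial of degree less than $n$. It solves Heun's equation with
$$\gamma=1+b_1,\quad\epsilon=1+b_2,\quad\delta=1+b_3,\quad\alpha=1-n,\quad\beta=\alpha-b_4.$$
So $\Phi_n$ vanishes on $\Gamma$. Exchanging $\alpha$ and $\gamma$ identifies $\Phi_n=0$ with $Q(n;\theta_1,\theta_2,\theta_3)$, where $\theta_j=|b_1+b_{j+1}-B|$, and preserves $c^2$ on $\Lambda_1$. We have $\theta_j\equiv B\equiv n-1\pmod 2$. Moreover $B-\sum\theta_j$ is the smaller of $2\min b_i$ and $\sum b_i-2\max b_i$, so it is non-negative. Thus we are in Situation \ref{sit}.

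In both cases, \eqref{values} shows that the values $|c|/2$ on the boundary line of $e$ form the set $I$. Two of the $\theta_j$ vanish exactly when the four weights are equal in pairs or two of them are zero. In that case, the parameter $\theta$ belonging to $e$ is non-zero if $x=y\ne x'=y'$. Outside the exceptions of (M2), it is zero and one of the other two is non-zero. Now (M1)--(M3) follow from Theorem \ref{irred}.

For (L), smooth the loop in the Legendre family over $\P^1\smallsetminus\{1,\infty\}$, on which the $2$-torsion is constant. Let the stem and loop have weights $s$ and $l$. Pull back by multiplication by $2$, and descend to the quotient by $\pm1$. This identifies the bundles on the elliptic curve with those on $\P^1$ having exponent $s$ at the four branch points. It preserves dormancy, and takes the exponent $2l$ at the node to $4l$.

The dormant case now follows as in (D). In the active case, $H$ has order $s$ at the four points and double zeros elsewhere. The preceding argument gives a component of $Q(p-2s;0,0,0)$ through $c=4l$, and Theorem \ref{irred}(iii) applies.
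\end{proof}

\begin{lem}\label{handle}
Suppose a dormant handle, with stem of weight $s\le2$, is attached to an active vertex whose other weights are $x,y$. If $s=2$, or if $x\ne y$ and $x+y\le3$, the stem can be given weight $0$. If $s=1$ and $x+y\le2$, the handle can be made active with stem of weight $1$. Only the weights of the stem and loop are changed.
\end{lem}

\begin{proof}
If $s=2$, give the loop weight $l=\lfloor q/2\rfloor$ and apply (M3). This is allowed because $x=y=l$ is impossible, one vertex being active and the other dormant. If $s=1$, give the loop weight $\lceil q/2\rceil$. When $x\ne y$ and $x+y\le3$, raise $s$ to $2$ by (M2), and proceed as before. When $x+y\le2$, raise $s$ to $3$ by (M1), give the loop weight $\lfloor(q-1)/2\rfloor$, and lower $s$ to $1$ by (M1).
\end{proof}

\begin{lem}\label{shrink}
Let $Y$ be a subtree with a leg $f$. Suppose that its other legs consist of legs of weight at most $2$ and of pairs, each pair being the two ends of an edge. Assume one of the following:
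\begin{itemize}
\item[(a)] $f$ has weight $0$;
\item[(b)] $r=0$, no state has an edge of weight $0$, $f$ has weight $1$, all legs of $Y$ have weight less than $q$, and $Y$ has an active vertex.
\end{itemize}
Then $Y$ can be replaced by any tree in which each pair forms a handle, in such a way that all edges of the tree have weight at most $2$ and the vertex of $f$ is active. The loops of these handles have weight $1$ whenever the handles are active.
\end{lem}

\begin{proof}
We first show that the vertex $v$ of $f$ is active, however $Y$ is grouped. This is clear in case (a). In case (b), suppose $v$ is dormant. By regrouping adjacent dormant vertices, move $f$ until $v$ is joined by an edge $e$ to an active vertex $u$. Let $y$ be the third weight at $v$.

Suppose $y=q$. Then $e$ has weight $1$, and the edge of weight $y$ is not a leg of $Y$. Regroup the part of $Y$ beyond this edge so that its far end carries a leg, of weight $x<q$. That vertex is dormant, with weights $(q,x,x)$. By (D) we can lower $y$ to $q-1$.

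So we may assume $1+y\le q$. The weights $(1,y)$ differ from the corresponding pair at $u$, since $u$ is active and $v$ is not. Also $y\ne1$, since otherwise $e$ would have weight at least $q-1$ and $u$ would not be active. Now (M3) gives $e$ weight $0$, a contradiction.

We build the desired tree from its outermost vertices towards $f$. While $Y$ has at least four legs, choose two legs other than $f$ which are to share a vertex. Regroup so that they do, and so that this vertex is joined by an edge $e$ to the vertex of $f$. If it is a dormant handle, give its loop weight $\lceil q/2\rceil$. In all cases $m\le q+1$ for $e$, so by (M1) we can lower the weight of $e$ to at most $2$. If we now have an active handle, give its loop weight $1$. The vertex of $f$ is still active. Remove the new vertex from $Y$, making $e$ a leg, and repeat.
\end{proof}

\section{Classification of the Components}\label{s-class}

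We treat pointed curves first, and then reduce the unpointed case to them.

\begin{prop}\label{pointed}
Let $r\ge1$. Every even component of $\N_{g,r}$ is generically ordinary, and is determined by the orbit of its defect. Every orbit occurs unless $(g,r)$ is $(0,3)$ or $(0,4)$. In type $(0,4)$ exactly four occur.
\end{prop}

\begin{proof}
Type $(0,3)$ is trivial. In the other types we fix a totally degenerate curve $X_0$ and a point $(X_0,\ell)$ of $\R$. We will show that any $\bar C$ lying over this point contains a state which depends only on $\ell$ and satisfies all the hypotheses of Corollary \ref{cusp}. By openness, $C$ then contains the unique bundle with defect $\ell$ in that corollary. Since $\N_{g,r}$ is \'etale there, this determines $C$.

In type $(1,1)$, use (L) to give the loop weight $1$. In type $(1,2)$, take two vertices joined by two edges, with one leg on each vertex. By (M1) we bring both weights into $\{1,2\}$, and by (M2) we make them $1$. In these types Corollary \ref{cusp} produces $2$ and $4$ defects respectively, which is all of $H^1(X_0,D;\mu_2)$.

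In general, take a path $v_1,\dots,v_N$ with $N=g+r-2$. Attach to it, from left to right, the first marked point, the $g$ handles, and the remaining marked points. Call an edge of the path {\bf special} if its right end carries a marked point. The state we seek has the following weights:
\begin{itemize}
\item $0$ on the stems and on the non-special edges of the path;
\item $1$ on the loops;
\item $1$ on the special edges, except that an edge meeting a vertex with two marked points may have weight $1$ or $2$.
\end{itemize}
In the exceptional case, the parity of the weight is determined by $\ell$, by Lemma \ref{three}. All vertices of this state are active, and cutting the edges of non-zero weight leaves a marked point on each piece.

By Lemma \ref{shrink}(a), we can begin with all stems and path edges of weight at most $2$. Two observations will be used repeatedly. First, by Lemma \ref{handle} and (L), a handle attached to a vertex with another weight equal to $0$ can be made active, with loop of weight $1$ and stem of weight at most $2$. Second, by (M1), a stem or path edge of weight $0$ can be raised to $2$ if the other two weights at one of its ends sum to at most $3$.

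We work from left to right. Suppose $v_j$ has weight $0$ on its left and carries a handle with stem $s$. Let $e$ be its remaining edge, and suppose $e$ is not special. Thus $e$ is a path edge, or the last stem if $r=1$ and $j=N$. Make the handles at $v_j$ active, make the weight of $e$ non-zero, and give $s$ weight $2$ by (M2).

Next we make the other two weights at the far end of $e$ non-zero. If both are zero, raise one of them to $2$. If exactly one is zero, give $e$ weight $1$ by (M2), and then raise that weight to $2$. Now (M3) gives $e$ weight $0$. The weights adjacent to $s$ are then $(1,1)$ and $(0,0)$, so (M3) gives $s$ weight $0$ as well. All weights to the right are still at most $2$ on stems and path edges, and we pass to $v_{j+1}$.

Eventually only the special edges and the handles attached to their ends remain. Each end of a special edge has a weight equal to $0$. So we can make these handles active, and make their stems and all special edges non-zero. By (M2), we give weight $1$ to each special edge which does not meet a vertex with two marked points. By (M3), we then give the remaining stems weight $0$. This is the desired state.

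For existence, let $\chi$ be the number of vertices with two marked points. The state has $g+r-1-\chi$ edges of non-zero weight. Outside type $(0,4)$, there are $2^\chi$ independent choices of parity. Corollary \ref{cusp} therefore yields $2^{g+r-1}$ distinct defects, which is all of $H^1(X_0,D;\mu_2)$. In type $(0,4)$ there are two choices of parity, each giving two defects.
\end{proof}

\begin{prop}\label{zero}
If $r=0$ and $g\ge3$, every even component has a state with an edge of weight $0$.
\end{prop}

\begin{proof}
Suppose not. Take a state on a path with $g$ handles attached. By (L), give each loop weight $1$ or $\lceil q/2\rceil$, according as its handle is active or dormant. By Lemma \ref{persist}, some vertex is active.

If a handle is active, cut all the loops to obtain a tree $Y$, and let $f$ be one end of this handle's loop. Otherwise, a dormant handle is attached to an active vertex. By (M1) we lower its stem to at most $2$, and by Lemma \ref{handle} the stem then has weight $1$. In this case let $f$ be the stem, and let $Y$ be the rest of the graph with its loops cut.

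In either case Lemma \ref{shrink}(b) applies. We obtain a state with a vertex $v$ attached to two handles, one of which is the chosen handle. The weights $s_1,s_2$ of their stems and the third weight $y$ at $v$ lie in $\{1,2\}$. The vertex $v$ is active: otherwise all three weights are $2$, the chosen handle is active with loop of weight $1$, and (M3) gives its stem weight $0$.

Consider either stem at $v$. If the other two weights at $v$ are different, the stem can be given weight $0$, by (M3) if its handle is active and by Lemma \ref{handle} if it is dormant. The same is true if all three weights are $2$. Hence $s_1=s_2=y=1$.

By Lemma \ref{handle} and (L), we make both handles active with loops of weight $1$. Raise $s_1$ to $3$ by (M1). The weights adjacent to the second stem are now $(1,1)$ and $(3,1)$, and (M3) gives it weight $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
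The ordinary locus is smooth, so its connected components are irreducible. For $r\ge1$, the theorem follows from Proposition \ref{pointed} and our description of the orbits.

Let $r=0$ and $g\ge3$. Consider the bundles obtained by gluing, at a node of exponent $0$, an ordinary bundle of type $(1,1)$ with trivial defect to an ordinary bundle of type $(g-1,1)$. By Proposition \ref{pointed} they form two irreducible families $Z_0$ and $Z_1$, according as the second defect is trivial or not. The stack $\N_{g,0}$ is \'etale over $\M_g$ at any bundle glued from ordinary pieces along nodes of exponent $0$, since $V$ has a simple zero in each gluing direction. So each $Z_i$ lies on a unique component. By Proposition \ref{node} these components are generically ordinary, with trivial and non-trivial defect respectively. It remains to show that every even component $C$ contains $Z_0$ or $Z_1$.

Take the state of Proposition \ref{zero}, and smooth all nodes except one of exponent $0$. By openness, $C$ contains a family dominating a boundary divisor, with exponent $0$ at the node. On each piece of the normalization, this family is an even component for a pointed type. By Proposition \ref{pointed}, it contains all ordinary bundles on the pieces with defects in the given orbits.

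One piece has genus at least $2$, and any defect on it is trivial on some subsurface of genus one. Degenerate this piece so as to split off that subsurface. By Propositions \ref{pointed} and \ref{node}, the component on this piece contains a bundle glued from ordinary bundles along a node of exponent $0$, with trivial defect on the genus one tail. The resulting point of $C$, which has two nodes, lies in the closure of $Z_0$ or $Z_1$. As $\N_{g,0}$ is \'etale there, $C$ contains that family.

Finally, let $(g,r)=(2,0)$ and $p\ge17$, so that $q\ge8$. Take two vertices joined by three edges. By Lemma \ref{persist}, both are active in any state. By (M1), bring all weights into $\{1,2\}$. Each weight $2$ can then be changed to $1$ by (M2); if the other two weights are equal, we first raise one of them by $2$, and lower it afterwards. So every even component passes through the point with weights $(1,1,1)$, and contains one of the eight bundles given by Corollary \ref{cusp}.

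The hyperelliptic involution preserves all these bundles. At each node it exchanges $z$ and $w$, with fixed points $\zeta=\pm1$ in the notation of \eqref{neck}. Hence $h_{-1}=\pm h_1$, and the two deformations in Proposition \ref{node} have opposite signs. For one of them $H$ vanishes at both fixed points, and for the other it vanishes at neither. The eight bundles therefore correspond to the subsets of the three nodes. The symmetries of the graph show that subsets of equal size give the same component. The number of Weierstrass points at which $H$ vanishes is constant on each component of the ordinary locus, and here takes the values $0,2,4,6$. So there are exactly four components.
\end{proof}

\begin{rem}\label{small}
The bound $p\ge11$ cannot be lowered in the statement of Theorem \ref{main}. In type $(0,5)$ the graph has two edges, and all vertices are active. By Lemma \ref{three}, four of the classes $\ell$ force both weights to be even. These classes differ by the gluing signs at the two nodes, and an edge of weight $0$ prescribes its sign. One of the four classes thus requires both weights to be at least $2$. This is impossible when $q<4$, so that class does not occur for $p=5$ or $7$.
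\end{rem}

\end{document}
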